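\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
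\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{A criterion for rationality of the capped descendent vertex in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the $K$-theoretic capped descendent vertex is a rational function of the K\"ahler parameters. The target is any free GIT quotient of a smooth complete intersection in a representation of a connected reductive group, and the virtual structure sheaf is twisted by an arbitrary level. We prove that the capped vertices are rational if and only if the bare vertices converge $q$-adically at $q=0$ and at $q=\infty$. A pair of explicit quadratic inequalities on the level is sufficient for this, and for toric varieties it is also necessary. In particular, the rationality known for Nakajima varieties extends to all free Hamiltonian reductions of cotangent representations and to symmetric quivers.
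\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Summary}
Rationality of descendent partition functions is a basic question in the theory of stable pairs and of quasimaps. For local curves it was settled in cohomology by Pandharipande and Pixton \cite{PP}, through the rationality of the capped 1-leg descendent vertex. In Okounkov's $K$-theoretic quasimap theory \cite{Ok}, Smirnov \cite{Sm} proved that the capped descendent vertex of the instanton moduli space $\cM(n,r)$ is rational. He enlarges the framing until the vertex becomes classical, and returns to rank $r$ by means of a fusion operator. The result is now known for all Nakajima varieties: see \cite{AO}, Theorem 2.9 of \cite{KPSZ}, and the detailed proof by Zhu \cite{Zhu}. Closed formulas in special cases are given in \cite{AD,AS,DS}. All these results concern the symmetrized virtual structure sheaf of a quiver variety.

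In this paper we find out exactly when rationality holds. We allow any connected reductive group, any representation, any system of equations, and any level in the sense of \cite{RZ}. No quiver, symplectic form or Kirwan surjectivity is assumed. The main result, Theorem \ref{main}, says that the capped vertices are rational if and only if the bare vertices, which are explicit $q$-hypergeometric series, converge. Otherwise some capped vertex is not even algebraic. Theorem \ref{window} gives a numerical sufficient condition, and shows that it is sharp for toric varieties and for the tautological levels on $\cM(n,r)$.

The proof is arithmetic. The coefficients of the capped vertex are Laurent polynomials in $q$, so they are integral at every place of the field of rational functions of $q$ except $0$ and $\infty$. At these two places a difference equation continues a convergent bare vertex to a meromorphic function. The Borel--Dwork criterion \cite{Dw} then shows that the linear relations among bare vertices are rational. Finally, the capped vertex is a Birkhoff factor of a rational matrix. Such a factor need not be rational in general. Here it is, because the singularities of the difference equation are binomial.

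Several ideas come from earlier work. The Borel--Dwork criterion was applied to $q$-difference equations over function fields in \cite{DH}. The existence of difference equations for $q$-hypergeometric multisums goes back to \cite{WZ}, see also \cite{GL}. To control their singularities we adapt a compactness argument of Bieri and Strebel \cite{BS}. Growth of degrees in $q$ is the tool in the finiteness theorem of \cite{ACT}. Windows of levels in which the $I$-function needs no mirror map are studied in \cite{HMSZ,JMNT}.

We do not treat orbifold targets. For nonabelian groups our numerical condition is not necessary in general (Section \ref{cancel}), and we do not know a closed numerical form of the criterion.

The rest of the introduction states the results and derives Theorem \ref{main} from two auxiliary statements, Theorems \ref{finth} and \ref{facth}. Section \ref{torus} treats hypergeometric modules over a quantum torus. Theorem \ref{facth} is proved in Section \ref{diffeq}. In Section \ref{baresec} we compute the bare vertex and prove Theorems \ref{finth} and \ref{window}.

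\subsection{GIT quotients}
Let $G$ be a connected complex reductive group, with a maximal torus $T_G$ and a Borel subgroup $B\supset T_G$. Let $\Lambda$ be the cocharacter lattice of $T_G$. We write characters of $T_G$ as monomials $x^\lambda$. Let $\bT$ be another torus, possibly trivial. Let $R$ and $E$ be finite-dimensional representations of $G\times\bT$, let $\mu:R\to E$ be an equivariant polynomial map, and put $Z=\mu^{-1}(0)$. Fix a character $\theta$ of $G$.

We assume throughout that the $\theta$-semistable locus $Z^{ss}$ is nonempty and consists of stable points, that $G$ acts freely on it, and that $d\mu$ is surjective along it. Then
$$
X=Z^{ss}/G
$$
is smooth and quasiprojective. A character $\chi$ of $G$ defines a line bundle $L_\chi$ on $X$, and $L=L_\theta$ is ample. Let $\kk$ be an algebraic closure of the fraction field of $K_\bT(pt)$, and put $K(X)=K_\bT(X)\otimes_{K_\bT(pt)}\kk$. We view characters of $T_G\times\bT$ as elements of $\kk[x^{\pm1}]$.

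For $\xi\in\Lambda_\R$, let $R^{\xi\ge0}$ be the sum of the weight spaces of $R$ on which $\xi$ is nonnegative. The set
$$
\Sigma=\{\xi\in\Lambda_\R:\ R^{\xi\ge0}\cap Z^{ss}\neq\emptyset\}
$$
is a finite union of closed rational polyhedral cones. By the Hilbert--Mumford criterion $\theta$ is positive on $\Sigma\setminus\{0\}$, and hence
\begin{equation}\label{HM}
\|\xi\|\le \mathrm{const}\cdot\pr{\theta}{\xi},\qquad \xi\in\Sigma .
\end{equation}

Let $\bW$ be the list of weights of $R$, $E$ and $\fg$, with repetitions. Put $n_w=1$ for the weights of $R$, and $n_w=-1$ for the others. A \emph{level} is a virtual representation $P=\sum_v k_v\,v$ of $G\times\bT$, where $v$ runs over its weights. We define
$$
Q_\pm(\xi)=\sum_{w\in\bW,\ \pm\pr{w}{\xi}>0}n_w\pr{w}{\xi}^2,\qquad
\kappa(\xi)=\sum_v k_v\pr{v}{\xi}^2 .
$$

\subsection{Vertex functions}\label{versec}
Let $p_1=0$ and $p_2=\infty$ be the fixed points of the torus $\C^*_q$ acting on $\bP^1$, with $T_{p_1}\bP^1=q$. Let $\qm^d$ be the space of degree $d$ quasimaps from $\bP^1$ to $X$ that are nonsingular at $p_2$. Let $\widehat{\qm}{}^d$ be the space of quasimaps relative to $p_2$. In the latter, the domain $C$ is $\bP^1$ with a chain of rational curves attached at $\infty$, the point $p_2$ moves to the end of the chain, and the evaluation map $\ev_{p_2}$ to $X$ is proper. See \cite{CKM} and Sections 4.3 and 6.4 of \cite{Ok}.

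A degree $d$ is a linear function on the characters of $G$, and we put $|d|=d(\theta)$. If a quasimap from $\bP^1$ has a bundle of splitting type $\xi$, then $\xi\in\Sigma$. So by (\ref{HM}) only finitely many degrees occur with given $|d|$, and $|d|>0$ for every nonconstant quasimap.

The level gives a virtual bundle $\cP$ on $C$, and we put
$$
\cO^P_{\vir}=\cO_{\vir}\otimes\det R\Gamma\big(C,\cP(-p_2)\big)^{-1}.
$$
Suppose that $X$ is symplectic and $P$ is a polarization, so that $R-E-\fg=P+\hbar^{-1}P^*$. Then Serre duality with $\omega_C=\cO(-p_1-p_2)$ gives
$$
\mathscr K_{\vir}\otimes\frac{\det\cP|_{p_2}}{\det\cP|_{p_1}}
=\hbar^{\,\mathrm{rk}\,\cP-\deg\cP}\,\det R\Gamma\big(C,\cP(-p_2)\big)^{-2}.
$$
In this case $\cO^P_{\vir}$ is the symmetrized virtual structure sheaf of \cite{Ok,Sm}, up to a constant factor and a rescaling of the K\"ahler parameters.

We allow somewhat more insertions than usual; this is what removes the need for Kirwan surjectivity. A \emph{descendent} is a pair $\tau=(\eta,f)$, where $\eta\in\Lambda$ is dominant and $f\in\kk[x^{\pm1}]$. Let $Z^\eta$ be the zero locus of $\mu:R^{\eta\ge0}\to E^{\eta\ge0}$. We take $Z$ and $Z^\eta$ as derived zero loci, and define $\qm^d_\eta$ and $\widehat{\qm}{}^d_\eta$ as the derived pullbacks of the proper map $[Z^\eta/B]\to[Z/G]$ under $\ev_{p_1}$. Thus we add a $B$-reduction of the fiber at $p_1$, and require the value at $p_1$ to lie in $R^{\eta\ge0}$.

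The tangent complex of these spaces, relative to the stack of domain curves, is
\begin{equation}\label{tang}
R\Gamma\big(C,\ \fg'\to R'\to E'\big),
\end{equation}
with $R'$ in degree $0$. Here $\fg',R',E'$ are the sheaves of sections of the associated bundles whose values at $p_1$ lie in $\fb$, $R^{\eta\ge0}$, $E^{\eta\ge0}$. The first arrow is injective and the second has torsion cokernel. So (\ref{tang}) lies in degrees $0$ and $1$, and $\cO^P_{\vir}$ is defined. The $B$-reduction turns $f$ into a $K$-theory class $f|_{p_1}$. The \emph{bare} and the \emph{capped} vertex are
\begin{align*}
V^{(\tau)}(z)&=\sum_d z^d\,\ev_{p_2,*}\big(\qm^d_\eta,\ \cO^P_{\vir}\otimes f|_{p_1}\big),\\
\hat V^{(\tau)}(z)&=\sum_d z^d\,\ev_{p_2,*}\big(\widehat{\qm}{}^d_\eta,\ \cO^P_{\vir}\otimes f|_{p_1}\big).
\end{align*}
The first is defined by $\C_q^*$-localization and has coefficients in $K(X)\otimes\kk(q)$. By properness, the second has coefficients in $K(X)[q^{\pm1}]$.

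We call $\tau$ \emph{ordinary} if $\eta=0$ and $f$ is Weyl invariant, and then we write $f$ for $\tau$. For $\eta=0$ our moduli spaces are $G/B$-bundles over the usual ones. So ordinary descendents give the usual vertex functions. For a character $\chi$ of $G$ we put $\chi\tau=(\eta,x^\chi f)$.

A series in $z$ is \emph{rational} if its product with some nonzero element of $\kk(q)[z^{\pm1}]$ is a finite sum. It is \emph{algebraic} if its coordinates are algebraic over $\kk(q,z)$. For a rational function $g(q)$, put
$$
|g|_0=2^{-\ord_{q=0}\,g},\qquad |g|_\infty=2^{-\ord_{q=\infty}\,g},
$$
where $\ord$ is the order of vanishing. For vectors and matrices we take the maximum over the entries. A series $\sum V_dz^d$ is \emph{convergent} if there is a constant $c$ such that $|V_d|_0$ and $|V_d|_\infty$ are at most $c^{|d|+1}$. In other words, the orders of the poles of $V_d$ at $q=0$ and $q=\infty$ grow at most linearly.

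Let $H\subset K(X)$ be the span of the constant terms $V^{(\tau)}(0)$. It contains the tautological classes, and we shall see that it is finite-dimensional.

\begin{Theorem}\label{main}
For every $X$ and every level $P$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] all capped vertices $\hat V^{(\tau)}(z)$ are rational;
\item[\rm(ii)] all capped vertices $\hat V^{(\tau)}(z)$ are algebraic;
\item[\rm(iii)] all bare vertices $V^{(\tau)}(z)$ are convergent;
\item[\rm(iv)] the bare vertices span a space of dimension $\dim H$ over $\kk(q,z)$.
\end{enumerate}
When they hold, each $\hat V^{(\tau)}(z)$ is an element of $H\otimes\kk(z)[q^{\pm1}]$ divided by a finite product of binomials $1-\gamma q^az^d$, with $\gamma\in\kk^\times$, $a\in\Z$ and $|d|>0$.

The same is true if $\tau$ is restricted to any set of descendents that is stable under $\tau\mapsto\theta^{\pm1}\tau$ and whose constant terms span $H$. If $K(X)$ is spanned by tautological classes, the ordinary descendents form such a set.
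\end{Theorem}

Condition (iii) can often be read off from the weights.

\begin{Theorem}\label{window}
{\rm(a)} All capped vertices are rational if
\begin{equation}\label{win}
Q_-(\xi)\le\kappa(\xi)\le Q_+(\xi)\qquad\text{for all }\xi\in\Sigma.
\end{equation}

{\rm(b)} Let $G$ be a torus, let $E=0$, and let $\bT$ be the full diagonal torus of $R$. If {\rm(\ref{win})} fails, then $\hat V^{(1)}(z)$ is not algebraic.

{\rm(c)} Let $X=\cM(n,r)$ with the torus $\bT$ of \cite{Sm}, and let $P$ be $\ell$ times the standard representation of $GL(n)$, where $\ell\in\Z$. If $\ell=r$, then all capped vertices are rational. If $\ell\ne r$, then $\hat V^{(1)}(z)$ is not algebraic.
\end{Theorem}

For example, let $X$ be the total space of $\bigoplus_i\cO(-a_i)$ over $\bP^{n-1}$, with $a_i>0$, and let $P=\ell x$. Then the capped vertices are rational if and only if $\sum a_i^2\le\ell\le n$.

If $R-E$ is self-dual as a virtual $G$-module, then $Q_+=Q_-$. So part (a) gives the following.

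\begin{Corollary}\label{selfdual}
If $R-E$ is self-dual as a virtual $G$-module and $\kappa=Q_+$, then all capped vertices are rational.
\end{Corollary}

Take $R=M\oplus\hbar^{-1}M^*$ for any representation $M$ of any $G$, let $\mu$ be the moment map, and let $P=M-\fg$. We obtain rationality for every free Hamiltonian reduction of $T^*M$, with its symmetrized virtual structure sheaf. This contains the theorems of \cite{Sm} and \cite{Zhu}.

The corollary also applies to smooth moduli of representations of symmetric framed quivers. To build $P$, take one arrow from each opposite pair, and replace each term $\pm\mathrm{End}(V)$ of $R-\fg$ by $\pm((\dim V)V-\det V)$.

\subsection{Capping operator}
Localization with respect to $\C_q^*$ gives
\begin{equation}\label{cap}
\hat V^{(\tau)}(z)=\Psi(z)V^{(\tau)}(z),\qquad
\Psi(z)\alpha=\alpha+\sum_{d\neq0}z^d\,\ev_{2,*}\Big(\frac{\cO^P_{\vir}\otimes\ev_1^*\alpha}{1-q\psi}\Big).
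\end{equation}
The pushforward is from the space of stable two-pointed quasimaps of genus zero, and $\psi$ is the cotangent line at the first point. This is the standard computation of Section 7 of \cite{Ok}, see also \cite{CK,TY}.

It applies unchanged in our setting. A fixed point consists of a fixed quasimap from $\bP^1$, nonsingular at $\infty$, and an arbitrary quasimap from the chain $C'$. The insertion at $p_1$ involves only the first of these. The chain adds one moving direction, the smoothing of the node, of weight $q^{-1}\psi^{-1}$. The determinant factors because $\cP(-p_2)$ is an extension of $\cP|_{C'}(-p_2)$ by $\cP|_{\bP^1}(-\infty)$.

After $\bT$-localization, $\psi$ satisfies a polynomial equation over $\kk$ with nonzero constant term. Therefore
\begin{equation}\label{psibd}
\text{the coefficients of $\Psi-1$ are regular at $q=0$ and vanish at $q=\infty$.}
\end{equation}
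We use nothing else about $\Psi$.

\subsection{Finiteness and factorization theorems}
Let $F$ be an algebraic closure of $\kk(z)$. The substitution $z^d\mapsto z^ds^{|d|}$ turns our series into power series in one variable $s$ over $F(q)$. We keep the same names for them, and extend $|\cdot|_0$ and $|\cdot|_\infty$ trivially on $F$. Convergence now means a positive radius of convergence for both absolute values.

A series is rational in $z$ if and only if its image is rational in $s$. Indeed, the image is homogeneous for the grading $\deg z^d=|d|$, $\deg s=-1$. If it is rational, choose a denominator in $\kk(q)[z^{\pm1},s]$, take a nonzero homogeneous component, and set $s=1$.

Let $\bO\subset F(q)((s))$ be the localization of $F(q)[s^{\pm1}]$ at the \emph{binomials}
\begin{equation}\label{binom}
1-\gamma q^az^ds^{|d|},\qquad \gamma\in\kk^\times,\quad a\in\Z,\quad |d|>0.
\end{equation}
It is a principal ideal domain, and it is stable under $s\mapsto q^{\pm1}s$. Define the shift operator
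$$
(\sigma V)(s)=L\,V(qs).
$$
We call $V$ \emph{$\bO$-finite} if the series $\sigma^jV$, $j\in\Z$, generate a finitely generated $\bO$-module.

\begin{Theorem}\label{finth}
The space $H$ is finite-dimensional. Every bare vertex has coefficients in $H\otimes\kk(q)$ and is $\bO$-finite. For every character $\chi$ of $G$,
\begin{equation}\label{shift}
V^{(\chi\tau)}(z)=L_\chi V^{(\tau)}(zq^\chi),\qquad\text{where }(zq^\chi)^d=q^{d(\chi)}z^d .
\end{equation}
\end{Theorem}

In particular, $L$ preserves $H$ and $\sigma V^{(\tau)}=V^{(\theta\tau)}$. The second auxiliary theorem involves no geometry.

\begin{Theorem}\label{facth}
Let $L\in GL_N(F)$, and let $\Psi=1+O(s)$ be an $N\times N$ matrix over $F(q)[[s]]$ satisfying {\rm(\ref{psibd})}. Call $V\in F(q)[[s]]^N$ admissible if it is convergent and $\bO$-finite, and if $\Psi\sigma^jV$ has coefficients in $F[q^{\pm1}]^N$ for all $j\in\Z$.

Suppose that there is an $N\times N$ matrix $\V=1+O(s)$ with admissible columns. Then for every admissible $V$ there is a product $D$ of binomials {\rm(\ref{binom})} such that
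$$
D\,\Psi V\in F(s)[q^{\pm1}]^N .
$$
\end{Theorem}

\subsection{Proof of the main Theorem \ref{main}}
Choose descendents $\tau_1,\dots,\tau_N$, in the given set, whose constant terms form a basis of $H$. Let $\V=1+O(s)$ be the matrix with columns $V^{(\tau_i)}$ in this basis.

We first check that $\Psi=\sum\Psi_ns^n$ preserves $H$. Suppose that $\Psi_j$ preserves $H\otimes F(q)$ for $j<n$. Modulo $H$, the coefficient of $s^n$ in $\Psi\V$ equals $\Psi_n|_H$. It is a Laurent polynomial in $q$ by (\ref{cap}), so it vanishes by (\ref{psibd}). Thus we may regard $\Psi$ as an $N\times N$ matrix. The coefficients of $\Psi^{\pm1}$ have both norms at most $1$.

The implication (i)$\Rightarrow$(ii) is trivial. By Eisenstein's theorem an algebraic power series is convergent. Since $V^{(\tau)}=\Psi^{-1}\hat V^{(\tau)}$, this gives (ii)$\Rightarrow$(iii), for each $\tau$ separately.

If (iii) holds, then every bare vertex is admissible, by Theorem \ref{finth} and (\ref{cap}). Theorem \ref{facth} now gives (i), together with the form of the denominators.

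The identity $V^{(\tau)}=\V\cdot(\Psi\V)^{-1}\hat V^{(\tau)}$ gives (i)$\Rightarrow$(iv).

Finally, assume (iv). Every bare vertex is then $\V$ times a rational vector, so it is enough to show that $\V=\sum\V_ns^n$ is convergent. We have $\sigma\V=\V A$, where $A=\sum A_ns^n$ is rational and $A_0=L$. Thus
$$
q^nL\V_n-\V_nL=\sum_{j<n}\V_jA_{n-j}.
$$
For $n>0$ and for either absolute value, the operator $Y\mapsto q^nLY-YL$ has an inverse of norm at most $1$. Choose $c$ with $|A_n|\le c^n$ for all $n$. Then $|\V_n|\le c^n$ by induction, which proves (iii). $\Box$

\begin{Corollary}
If conditions {\rm(i)--(iv)} hold for all descendents, then on $H$ the capping operator satisfies quantum difference equations
$$
\Psi(zq^\chi)L_\chi^{-1}=\mathbf M_\chi(z)\Psi(z)
$$
with rational matrices $\mathbf M_\chi(z)$.
\end{Corollary}
\begin{proof}
By (\ref{shift}), the matrix $\Psi(zq^\chi)L_\chi^{-1}\Psi(z)^{-1}$ takes $\hat V^{(\tau_i)}(z)$ to $\hat V^{(\chi^{-1}\tau_i)}(zq^\chi)$ for each $i$.
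\end{proof}

\section{Quantum torus}\label{torus}
\subsection{Hypergeometric series}
Put $\K=\kk(q)$ and $\Gamma=\kk^\times q^{\Z}\subset\K^\times$. In this section the letter $\gamma$ always denotes an element of $\Gamma$, not necessarily the same one each time. Let $\cD$ be the $\K$-algebra generated by the Laurent polynomial rings $\K[x^{\pm1}]$ and $\K[y^{\pm1}]$, with the relations
$$
x^\lambda y^\nu=q^{\pr{\lambda}{\nu}}y^\nu x^\lambda,\qquad\nu\in\Lambda .
$$
Let $\cR$ be the ring of series $\sum_{\xi\in\Lambda}a_\xi y^\xi$ over $\K$ that have finitely many terms in each half-space $\pr{\theta}{\xi}\le n$. It is a domain. Let $\cA$ be a finite-dimensional quotient algebra of $\kk[x^{\pm1}]$. Then $\cD$ acts on $\cA\otimes_\kk\cR$, where $y^\nu$ acts by multiplication and
$$
f(x)\cdot a\,y^\xi=f(q^\xi x)\,a\,y^\xi,\qquad a\in\cA,\qquad (q^\xi x)^\lambda=q^{\pr{\lambda}{\xi}}x^\lambda .
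$$

Put $(t;q)_h=\prod_{j=0}^{h-1}(1-q^jt)$ for $h\ge0$, and $(t;q)_h=\prod_{j=h}^{-1}(1-q^jt)^{-1}$ for $h<0$. We call $e\in\cA\otimes\cR$ \emph{hypergeometric} if for every $\nu\in\Lambda$ there is a relation
\begin{equation}\label{rel}
\big(\mathsf a_\nu(x)-\mathsf b_\nu(x)\,y^\nu\big)\,e=0
\end{equation}
with the following two properties. First, each of $\mathsf a_\nu$ and $\mathsf b_\nu$ is a monomial $\gamma x^\lambda$ times a product of factors $1-\gamma w^{-1}$, where $w\in\bW$ and $\pr{w}{\nu}\ne0$. Second,
\begin{equation}\label{ratio}
\frac{\mathsf b_\nu}{\mathsf a_\nu}=\gamma\,\prod_v v^{-k_v\pr{v}{\nu}}\prod_{w\in\bW}(\gamma_ww^{-1};q)_{\pr{w}{\nu}}^{-n_w},\qquad\gamma_w\in\Gamma .
\end{equation}
Common factors in $\mathsf a_\nu$ and $\mathsf b_\nu$ are allowed. We fix a hypergeometric series $e$, and let $I\subset\cD$ be its annihilator. No convergence is assumed in this section.

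\subsection{Initial forms}
For $u\in\Lambda_\R$, grade $\cD$ by $\deg x^\lambda=\pr{\lambda}{u}$ and $\deg y^\nu=0$. The \emph{initial form} of a nonzero element is its component of highest degree. The initial forms of elements of $I$ span a graded left ideal $I_u$. Every nonzero homogeneous element of $I_u$ is the initial form of an element of $I$.

\begin{Lemma}\label{initial}
For every $u\ne0$, the ideal $I_u$ contains a product, possibly empty, of binomials $1-\gamma y^\nu$ with $\nu\ne0$.
\end{Lemma}
\begin{proof}
Let $\bar w$ denote the restriction of a weight $w$ to $T_G$, written additively. Put
$$
\phi(u)=\sum_{\pr{w}{u}<0}n_w\pr{w}{u}\,\bar w-\sum_vk_v\pr{v}{u}\,\bar v .
$$
By (\ref{ratio}) we have $\deg\mathsf b_\nu-\deg\mathsf a_\nu=\pr{\phi(u)}{\nu}$. Let $J\subset\K[x^{\pm1}]$ be the ideal generated by the initial forms of the $\mathsf a_\nu$ with $\pr{\phi(u)}{\nu}<0$. Then $J\subset I_u$. Up to a unit, the initial form of $\mathsf a_\nu$ is a product of factors $1-\gamma w^{-1}$ with $\pr{w}{u}=0$ and $\pr{w}{\nu}\ne0$.

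If $1\in J$, we are done. Otherwise, for each minimal prime $\fp$ of $J$, consider the lattice
$$
M_\fp=\{\lambda:\ \pr{\lambda}{u}=0\ \text{ and }\ x^\lambda-\gamma\in\fp\ \text{ for some }\gamma\in\Gamma\}.
$$
We claim that $\phi(u)\in M_\fp\otimes\R$. If not, there is a $\nu\in\Lambda$ orthogonal to $M_\fp$ with $\pr{\phi(u)}{\nu}<0$. One of the factors of the initial form of $\mathsf a_\nu$ then lies in $\fp$. This gives $\bar w\in M_\fp$ with $\pr{w}{\nu}\ne0$, a contradiction.

Now consider the set of all $\nu\in\Lambda_\R$ such that
\begin{gather*}
\mathrm{sign}\,\pr{w}{\nu}=\mathrm{sign}\,\pr{w}{u}\in\{-,0,+\}\quad\text{for all }w\in\bW,\\
\nu\perp M_\fp\quad\text{and}\quad\phi(\nu)\in M_\fp\otimes\R\quad\text{for all }\fp .
\end{gather*}
Once the signs are fixed, $\phi$ is an integral linear map. So this set is defined by rational linear equations and strict inequalities. It contains $u$, and hence it contains some nonzero $\nu\in\Lambda$. After multiplying $\nu$ by a positive integer, we may assume that $\lambda=\phi(\nu)$ lies in every $M_\fp$. Then $\pr{\lambda}{u}=\pr{\lambda}{\nu}=0$. Since $\sqrt J=\bigcap\fp$, we have
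$$
g(x^\lambda)\in J\quad\text{for some polynomial}\quad g(t)=\prod_i(t-\gamma_i),\quad\gamma_i\in\Gamma .
$$

For this $\nu$, every factor $1-\gamma w^{-1}$ of $\mathsf a_\nu$ or $\mathsf b_\nu$ has $\pr{w}{u}\neq0$. So the initial forms of $\mathsf b_\nu$ and $\mathsf a_\nu$ are monomials. By (\ref{ratio}) their ratio is $\gamma x^\lambda$, which has degree zero. Thus (\ref{rel}) gives $1-\gamma x^\lambda y^\nu\in I_u$. The monomials $x^\lambda$ and $y^\nu$ commute, so $g(\gamma^{-1}y^{-\nu})\in I_u$. Up to a unit, this is a product of binomials.
\end{proof}

\subsection{Finite generation}
Let $O'$ be the localization of $\K[y^{\pm1}]$ at all binomials $1-\gamma y^\nu$ with $\nu\ne0$. Let $O$ be the localization at those with $\pr{\theta}{\nu}\ne0$. Both rings are Noetherian unique factorization domains, both are stable under conjugation by $x^\lambda$, and $O\subset\cR$.

The module $\cD e$ has no $\K[y^{\pm1}]$-torsion. So it embeds in the $\K(y)$-vector space $U$ that it spans, and the $x^\lambda$ act on $U$ by commuting semilinear bijections.

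\begin{Proposition}\label{fg1}
The $O'$-module spanned by $\cD e$ is finitely generated. In particular, $U$ is finite-dimensional.
\end{Proposition}
\begin{proof}
We follow the method of \cite{BS}. Use a Euclidean norm to identify $\Lambda_\R$ with its dual. By Lemma \ref{initial}, for each unit vector $u$ the ideal $I$ contains an element
\begin{equation}\label{reduce}
D(y)+\sum_\lambda g_\lambda(y)\,x^\lambda,
\end{equation}
where $D$ is a product of binomials and $\pr{\lambda}{u}<0$ for all $\lambda$ that occur. The last condition is open in $u$. By compactness of the sphere, there are a number $\delta>0$ and finitely many elements (\ref{reduce}) such that, for each unit vector $u$, one of them has $\pr{\lambda}{u}\le-\delta$ for all its $\lambda$.

Let $\beta$ be a character of large norm. Take the element that corresponds to $u=\beta/\|\beta\|$, and multiply it on the left by $x^\beta$. This expresses $x^\beta e$ as an $O'$-linear combination of the $x^{\beta+\lambda}e$, where
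$$
\|\beta+\lambda\|^2\le\|\beta\|^2-2\delta\|\beta\|+\|\lambda\|^2<\|\beta\|^2 .
$$
By induction, the module is generated by the $x^\beta e$ with $\beta$ in a fixed ball.
\end{proof}

For nonabelian $G$ we shall specialize $y$ to the K\"ahler parameters $z$. A binomial with $\pr{\theta}{\nu}=0$ may then become zero. The next statement removes these binomials.

\begin{Proposition}\label{fg2}
For every $g\in\cD e$, the $O$-module $\cN=\sum_{j\in\Z}O\,x^{j\theta}g$ is finitely generated.
\end{Proposition}
\begin{proof}
By Proposition \ref{fg1}, there is an $n$ such that $O'\cN$ is generated by the $x^{j\theta}g$ with $|j|\le n$. Let $\cN_0$ be the $O$-span of these generators. There is a product $h$ of binomials with $\pr{\theta}{\nu}=0$ such that $h\,x^{\pm(n+1)\theta}g\in\cN_0$. Since $h$ commutes with $x^\theta$, it follows that $\cN\subset\cN_0[h^{-1}]$.

Fix a basis of $U$. It is enough to show that the coordinates of elements of $\cN$ have poles of bounded order along each prime factor $p$ of $h$. They then have a common denominator, and $O$ is Noetherian.

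The Newton polytope of $p$ is a segment orthogonal to $\theta$. So the conjugates $p_\lambda=x^\lambda p\,x^{-\lambda}$ generate infinitely many different prime ideals, each of them stable under conjugation by $x^\theta$. Choose $\lambda$ such that the matrices of $x^{\theta}$ and $x^{-\theta}$ in our basis are regular along $p_\lambda$. The span of the basis over the local ring of $\K[y^{\pm1}]$ at $p_\lambda$ is then a lattice stable under $x^{\pm\theta}$.

The image of this lattice under $x^{-\lambda}$ is a lattice $\mathcal L$ over the local ring at $p$, and it is also stable under $x^{\pm\theta}$. This local ring contains $O$. If $g\in p^{-a}\mathcal L$, then $\cN\subset p^{-a}\mathcal L$, as required.
\end{proof}

\section{Difference equations}\label{diffeq}
In this section we work in the setting of Theorem \ref{facth}.

\subsection{Meromorphic continuation}
\begin{Lemma}\label{mero}
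Let $V$ be convergent and $\bO$-finite. For every $\rho>0$ there is a product $D$ of binomials {\rm(\ref{binom})} such that $DV$ converges on the disc $|s|\le\rho$, for both absolute values.
\end{Lemma}
\begin{proof}
Finitely many of the $\sigma^iV$ generate the $\bO$-module spanned by all of them. These generators converge on some disc $|s|\le\rho_0$. So for every $j$ there is a product $D_j$ of binomials such that $D_j\,\sigma^{-j}V$ converges on this disc. Hence $D_j(q^js)V(s)$ converges for $|q^js|\le\rho_0$. Take $j\gg0$ for $|\cdot|_0$ and $j\ll0$ for $|\cdot|_\infty$, and multiply the two products.
\end{proof}

Call a Laurent series $g(s)$ over $F((q))$ \emph{meromorphic} if for every $\rho$ there is a nonzero polynomial $D\in F((q))[s]$ such that $Dg$ converges for $|s|_0\le\rho$. By the Weierstrass preparation theorem, the meromorphic series form a field.

\subsection{Rationality of relations}
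\begin{Proposition}\label{ratrel}
If $V$ is admissible, then $\V^{-1}V\in F(q,s)^N$.
\end{Proposition}
\begin{proof}
Let $g=\sum g_ns^n$ be an entry of $\V^{-1}V$. It is convergent, and it is meromorphic by Lemma \ref{mero}. Moreover, $g_n\in F[q^{\pm1}]$, because $\V^{-1}V=(\Psi\V)^{-1}\Psi V$ and $\Psi\V=1+O(s)$.

We now repeat the argument of Borel and Dwork \cite{Dw}. Choose $c\ge1$ such that $|g_n|_0$ and $|g_n|_\infty$ are $O(c^n)$, and take $\rho>c^3$. There is a polynomial $D$ of some degree $k$, with $D(0)=1$, such that the coefficients $b_n$ of $Dg$ satisfy $|b_n|_0=O(\rho^{-n})$. Consider the Hankel determinants
$$
\mathsf H_n=\det\,(g_{n+i+j})_{0\le i,j\le2k}\ \in F[q^{\pm1}].
$$
By column operations, we may replace $g_{n+i+j}$ by $b_{n+i+j}$ in the columns $j\ge k$. Hence
$$
|\mathsf H_n|_0=O\big(c^{kn}\rho^{-(k+1)n}\big),\qquad|\mathsf H_n|_\infty=O\big(c^{(2k+1)n}\big),
$$
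and the product of the two norms tends to zero. For a nonzero Laurent polynomial this product is at least $1$. So $\mathsf H_n=0$ for all large $n$. By the classical Hankel criterion, $g$ is rational.
\end{proof}

\subsection{Birkhoff factorization}
We regard $(q,s)$ as coordinates on $\bP^1\times\mathbb A^1$ over $F$.

\begin{Lemma}\label{birk}
Let $A_+\in GL_N(F[q][[s]])$ and $A_-\in GL_N(F[q^{-1}][[s]])$. Suppose that $A_-|_{q=\infty}$ is constant and that $A=A_-^{-1}A_+$ is rational. Suppose also that no irreducible component of the polar divisor of $A$ or of $A^{-1}$ passes through both $(0,0)$ and $(\infty,0)$. Then $A_+$ and $A_-$ are rational.
\end{Lemma}
\begin{proof}
Let $Y$ be the projective line over the local ring $F[s]_{(s)}$. By properness, every nonempty closed subset of $Y$ meets the closed fiber $s=0$.

For $q_0\in F^\times$, the entries of $A^{\pm1}$ are rational and lie in $F[[q-q_0,s]]$. By faithful flatness of completion, they are regular at $(q_0,0)$. So every polar component in $Y$ passes through exactly one of the points $(0,0)$ and $(\infty,0)$, and meets the closed fiber nowhere else.

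Let $D_0$ be the union of the section $q=0$ and the polar components through $(0,0)$. Define $D_\infty$ in the same way. The intersection $D_0\cap D_\infty$ misses the closed fiber, so it is empty. Thus $Y_+=Y\setminus D_\infty$ and $Y_-=Y\setminus D_0$ cover $Y$, and $A$ is the transition function of a vector bundle on $Y$.

On the closed fiber this bundle is trivialized by $A_\pm|_{s=0}$. Since $H^1(\bP^1,\cO)=0$, the trivializing sections lift to $Y$, and they form a frame everywhere. So $A=B_-^{-1}B_+$, where $B_\pm$ is regular and invertible on $Y_\pm$.

Expand $B_\pm$ in $s$. The matrix $A_+B_+^{-1}=A_-B_-^{-1}$ has coefficients in $F[q]\cap F[q^{-1}]=F$. So it equals its value at $q=\infty$, which is rational in $s$.
\end{proof}

The hypothesis on the poles cannot be dropped: the Birkhoff factors of $1-s(q+q^{-1})$ involve $\sqrt{1-4s^2}$.

\subsection{Proof of Theorem \ref{facth}}
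Let $\mathcal M$ be the $\bO$-module generated by the columns of all the $\sigma^j\V$. It is finitely generated and torsion-free. These columns are admissible, so $\mathcal M$ has rank $N$ by Proposition \ref{ratrel}. Hence $\mathcal M$ is free. Let $\mathbb B$ be a matrix whose columns form a basis.

We have $\V=\mathbb B\,S(s)$ for a matrix $S$ over $\bO$. Up to a unit of $\bO$, the determinant of $S$ is a polynomial $\Delta\in F(q)[s]$ with $\Delta(0)=1$. Since $\sigma\mathcal M=\mathcal M$, we also have $\sigma^j\mathbb B=\mathbb B\,U_j$ with $U_j\in GL_N(\bO)$.

Because $\V$ is convergent, we can choose $m$ so large that the coefficients of positive powers of $s$ in $\V(q^ms)$ and $\Delta(q^ms)$ vanish at $q=0$, and those in $\V(q^{-m}s)$ and $\Delta(q^{-m}s)$ vanish at $q=\infty$. Put
$$
A_\pm=\Psi\,\sigma^{\pm m}\V .
$$
These matrices have Laurent polynomial coefficients and constant terms $L^{\pm m}$. By (\ref{psibd}) and the choice of $m$,
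$$
A_+\in GL_N(F[q][[s]]),\qquad A_-\in GL_N(F[q^{-1}][[s]]),\qquad A_-|_{q=\infty}=L^{-m}.
$$
The operator $\Psi$ cancels in the ratio
$$
A=A_-^{-1}A_+=S(q^{-m}s)^{-1}\,U_{-m}^{-1}\,U_m\,S(q^ms).
$$

The matrices $A^{\pm1}$ are power series in $s$, so they have no pole along $s=0$. Each of their polar components is therefore contained in one of the following curves:
\begin{itemize}
\item a line $q=\mathrm{const}$;
\item the zero locus of a binomial (\ref{binom}), which misses $(0,0)$ if $a\ge0$ and misses $(\infty,0)$ if $a\le0$;
\item the curve $\Delta(q^ms)=0$, which misses $(0,0)$;
\item the curve $\Delta(q^{-m}s)=0$, which misses $(\infty,0)$.
\end{itemize}
By Lemma \ref{birk}, $A_-$ is rational. For admissible $V$, Proposition \ref{ratrel} now shows that
$$
\Psi V=A_-\,(\V^{-1}\sigma^{-m}\V)^{-1}\,(\V^{-1}V)
$$
is rational.

Finally, take $D$ from Lemma \ref{mero} with $\rho=1$. The coefficients of $DV$ are bounded for both absolute values. By (\ref{psibd}), so are those of $D\Psi V$. The latter are Laurent polynomials, so $D\Psi V=\sum_{|i|\le n}q^ig_i(s)$ for some $n$ and some $g_i\in F[[s]]^N$. Specializing $q$ to $2n+1$ general elements of $F$, we see that each $g_i$ is rational. $\Box$

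\section{Bare vertex}\label{baresec}
\subsection{Fixed loci}
We adapt the usual computation of the $I$-function (see \cite{Webb,Wen}) to the presence of a flag at $p_1$. Fix a dominant $\eta$. For $w\in\bW$, put $\epsilon_w=1$ if $w$ is a weight of $R/R^{\eta\ge0}$, of $E/E^{\eta\ge0}$ or of $\fg/\fb$, and put $\epsilon_w=0$ otherwise. For $\xi\in\Lambda$, set
$$
m_w(\xi)=\pr{w}{\xi}-\epsilon_w .
$$
Let $R_\xi\subset R$, $E_\xi\subset E$ and $\fb_\xi\subset\fg$ be the sums of the weight spaces with $m_w(\xi)\ge0$. If $\zeta=M\xi+\eta$ with $M\gg0$, then
\begin{equation}\label{zeta}
R_\xi=R^{\zeta\ge0},\qquad E_\xi=E^{\zeta\ge0},
\end{equation}
and $\fb_\xi$ is the Lie algebra of a Borel subgroup $B_\xi\supset T_G$ for which $\zeta$ is dominant.

\begin{Lemma}\label{fixed}
The $\C^*_q$-fixed locus of $\bigsqcup_d\qm^d_\eta$ is the disjoint union over $\xi\in\Lambda$ of the schemes
$$
\mathsf F_\xi=(R_\xi\cap Z^{ss})/B_\xi .
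$$
The degree of $\mathsf F_\xi$ is the restriction of $\xi$ to the characters of $G$, and $\ev_{p_2}$ is the natural map to $X$. The virtual structure sheaf of $\mathsf F_\xi$ is the Koszul class of $\mu:R_\xi\to E_\xi$.
\end{Lemma}
\begin{proof}
At a fixed point, the action of $\C^*_q$ lifts uniquely to the $G$-bundle so as to preserve the section and the flag. The action on the fiber at $p_2$ is trivial, because the value of the section there has trivial stabilizer.

Such an equivariant bundle with a flag is determined by the action on the $B$-torsor at $p_1$. This action is a cocharacter of $B$, and it is conjugate in $B$ to a unique $\xi\in\Lambda$. The bundle is then induced from the $T_G$-bundle $\cO(\xi\,p_1)$. The sheaves $\fg',R',E'$ in (\ref{tang}) are sums of the line bundles $\cO(m_w(\xi)\,p_1)$.

The bundle $\cO(m\,p_1)$ has no invariants in $H^1$. It has a nonzero invariant section exactly when $m\ge0$, and this section is determined by its value at $p_2$. So the equivariant flagged bundle is rigid, and its automorphism group is $B_\xi$. The invariant sections of $R'$ and $E'$ form the spaces $R_\xi$ and $E_\xi$. The invariant part of (\ref{tang}) is the complex $\fb_\xi\to R_\xi\to E_\xi$. The lemma follows.
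\end{proof}

Since $R_\xi\subset R^{\xi\ge0}$, the scheme $\mathsf F_\xi$ is empty unless $\xi\in\Sigma$. By (\ref{HM}), only $\xi=0$ contributes in degree zero.

\subsection{Explicit formula for the vertex}
Characters of $B_\xi$ define line bundles $x^\lambda$ on $\mathsf F_\xi$. Put
$$
\pi_\xi:\kk[x^{\pm1}]\to K(X),\qquad\pi_\xi(a)=\ev_{p_2,*}\big(a\otimes\cO_{\mathsf F_\xi,\vir}\big).
$$
As $\eta$ and $\xi$ vary, there are only finitely many triples $(R_\xi,E_\xi,B_\xi)$, and hence only finitely many maps $\pi_\xi$. On each connected component of $\mathsf F_\xi^\bT$, a line bundle is a character of $\bT$ times a unipotent class. By $\bT$-localization, all the $\pi_\xi$ therefore factor through one finite-dimensional quotient algebra $\cA$ of $\kk[x^{\pm1}]$.

The virtual tangent space along $\mathsf F_\xi$ is
$$
T^{\vir}=\sum_{w\in\bW}n_w\,w\,\frac{q^{m_w(\xi)+1}-1}{q-1}.
$$
A weight $v$ of $P$ with $\pr{v}{\xi}=m$ contributes $v^mq^{m(m+1)/2}$ to $\det R\Gamma(\cP(-p_2))$. The insertion restricts to $f(q^\xi x)$. Define
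$$
\{w\}_m=\prod_{j=1}^{m}(1-q^{-j}w^{-1})\quad(m\ge0),\qquad
\{w\}_m=\prod_{j=m+1}^{-1}\frac{1}{1-q^{-j}w^{-1}}\quad(m<0).
$$
These are units of $\cA\otimes\K$. Localization gives
\begin{equation}\label{bare}
V^{(\eta,f)}(z)=\sum_{\xi\in\Lambda\cap\Sigma}z^\xi\,\pi_\xi\big(f(q^\xi x)\,\mathsf c(\xi)\big),
\end{equation}
where $z^\xi$ records the degree of $\mathsf F_\xi$, and
\begin{equation}\label{term}
\mathsf c(\xi)=\prod_v\Big(v^{\pr{v}{\xi}}q^{\pr{v}{\xi}(\pr{v}{\xi}+1)/2}\Big)^{-k_v}\prod_{w\in\bW}\{w\}_{m_w(\xi)}^{-n_w}.
\end{equation}
In particular $\mathsf c(0)=1$, and the constant term $V^{(\eta,f)}(0)=\pi_0(f)$ does not depend on $q$.

\subsection{Proof of Theorem \ref{finth}}
The space $H$ is the sum of the images of the finitely many maps $\pi_0$, so it is finite-dimensional. Now take any $\xi$, and conjugate by the Weyl group element that takes $B_\xi$ to $B$. By (\ref{zeta}), this identifies $\mathsf F_\xi$, with its virtual structure sheaf and its map to $X$, with the degree zero locus for the dominant conjugate of $\zeta$. So the image of every $\pi_\xi$ lies in $H$, and the coefficients of (\ref{bare}) lie in $H\otimes\kk(q)$. Formula (\ref{shift}) follows from (\ref{bare}) by the projection formula.

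It remains to prove $\bO$-finiteness. Divide $\Lambda$ into finitely many \emph{chambers}, according to the set of $w\in\bW$ with $m_w(\xi)\ge0$. On a chamber $\fc$, the map $\pi_\xi=\pi_\fc$ is constant. We keep only the chambers with $\mathsf F_\xi\ne\emptyset$. They lie in $\Sigma$, so
$$
e_\fc=\sum_{\xi\in\fc}\mathsf c(\xi)\,y^\xi\ \in\ \cA\otimes\cR .
$$

We claim that $e_\fc$ is hypergeometric. Fix $\nu\in\Lambda$. If $m$ and $m-h$ are both nonnegative or both negative, then $\{w\}_m/\{w\}_{m-h}=(q^{-m}w^{-1};q)_h$. So if $\xi$ and $\xi-\nu$ both lie in $\fc$, then $\mathsf c(\xi)/\mathsf c(\xi-\nu)$ is the value at $q^\xi x$ of the function
$$
\prod_v\Big(v^{-\pr{v}{\nu}}q^{\pr{v}{\nu}(\pr{v}{\nu}-1)/2}\Big)^{k_v}\prod_{w\in\bW}(q^{\epsilon_w}w^{-1};q)_{\pr{w}{\nu}}^{-n_w}.
$$
This function has the form (\ref{ratio}).

To handle the boundary of the chamber, let $\chi_w$ be the characteristic polynomial of multiplication by $w$ on $\cA$. Its roots lie in $\kk^\times$. Let $\mathsf b_\nu$ and $\mathsf a_\nu$ be the numerator and the denominator of the function above, each multiplied by
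$$
\prod_{w\in\bW,\ \pr{w}{\nu}\ne0}\ \ \prod_{|j|\le|\pr{w}{\nu}|}\chi_w(q^jw).
$$
Then $\mathsf a_\nu$ and $\mathsf b_\nu$ have the required shape. If exactly one of $\xi$ and $\xi-\nu$ lies in $\fc$, then there is a $w$ with $\pr{w}{\nu}\ne0$ and $|\pr{w}{\xi}|\le|\pr{w}{\nu}|$. The extra factor, evaluated at $q^\xi x$, is then divisible by $\chi_w(w)$, which is zero in $\cA$. So the coefficient of every $y^\xi$ in $(\mathsf a_\nu-\mathsf b_\nu y^\nu)e_\fc$ vanishes. This proves the claim.

The substitution $y^\xi\mapsto z^\xi s^{\pr{\theta}{\xi}}$ is a ring homomorphism $\mathrm{sp}:\cR\to F(q)((s))$, and it takes $O$ into $\bO$. By (\ref{bare}) and (\ref{shift}),
$$
\sigma^jV^{(\eta,f)}=\sum_\fc(\pi_\fc\otimes\mathrm{sp})\big(x^{j\theta}f(x)\,e_\fc\big).
$$
By Proposition \ref{fg2}, all these series lie in one finitely generated $\bO$-module. Since $\bO$ is Noetherian, $V^{(\eta,f)}$ is $\bO$-finite. $\Box$

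\subsection{Proof of Theorem \ref{window}}
For $j\ne0$, the factor $1-q^jw^{-1}$ is a power of $q$ times a unit of $\cA[[q]]$. It is also a power of $q$ times a unit of $\cA[[q^{-1}]]$. The same is therefore true of $\mathsf c(\xi)$. Adding up the exponents in (\ref{term}), we find
\begin{equation}\label{orders}
\begin{aligned}
\ord_{q=0}\,\mathsf c(\xi)&=\tfrac12\big(Q_+(\xi)-\kappa(\xi)\big)+O(\|\xi\|),\\
\ord_{q=\infty}\,\mathsf c(\xi)&=\tfrac12\big(\kappa(\xi)-Q_-(\xi)\big)+O(\|\xi\|).
\end{aligned}
\end{equation}

(a) The insertion $f(q^\xi x)$ has poles of order $O(\|\xi\|)$. So (\ref{win}), (\ref{orders}) and (\ref{HM}) show that every series (\ref{bare}) is convergent. Now apply Theorem \ref{main}.

(b) Here the coefficient of $z^\xi$ in $V^{(1)}$ is the single term $\mathsf c(\xi)\,[\cO_{\mathsf F_\xi}]$. For $\xi\in\Lambda\cap\Sigma$, the scheme $\mathsf F_\xi$ is a nonempty smooth toric subvariety of $X$, and it contains an isolated $\bT$-fixed point of $X$. The restriction of $[\cO_{\mathsf F_\xi}]$ to this point is nonzero. So the orders of this coefficient are exactly those in (\ref{orders}).

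If (\ref{win}) fails, then it fails at some $\xi\in\Lambda\cap\Sigma$. Along the multiples of $\xi$, the order of the pole at $q=0$ or at $q=\infty$ grows quadratically. Thus $V^{(1)}$ is not convergent. The implication (ii)$\Rightarrow$(iii) was proved for each descendent separately, so $\hat V^{(1)}$ is not algebraic.

(c) As a virtual $GL(n)$-module, $R-E-\fg$ equals $r\,\C^n+r\,(\C^n)^*$. For $\ell=r$ we have $Q_\pm=\kappa$, so part (a) applies.

For $\ell\ne r$, restrict $V^{(1)}$ to the $\bT$-fixed point given by one row of $n$ boxes and $r-1$ empty partitions. The $\bT\times\C_q^*$-fixed quasimaps over this point are isolated, and they are labelled by the sequences $0\le d_1\le\dots\le d_n$. Their virtual tangent spaces contain no trivial weight (see Section 4 of \cite{Sm}), so each contribution is nonzero. The orders of a contribution depend only on the $\C_q^*$-weights. With $d=\sum d_i$, they are
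$$
(r-\ell)\sum_i\binom{d_i+1}{2}\ \text{ at }q=0,\qquad(\ell-r)\sum_i\binom{d_i+1}{2}+rd\ \text{ at }q=\infty .
$$
For fixed $d$, the sum $\sum_i\binom{d_i+1}{2}$ has a unique maximum, at $(0,\dots,0,d)$. So the corresponding pole cannot cancel. Its order grows quadratically, at $q=0$ if $\ell>r$ and at $q=\infty$ if $\ell<r$. As in (b), $\hat V^{(1)}$ is not algebraic. $\Box$

\subsection{Rationality outside the window}\label{cancel}
Theorem \ref{main} requires convergence only after all terms of a given degree in (\ref{bare}) have been added. The following example shows that this is strictly weaker than (\ref{win}). Related cancellations appear in the Grassmann duality of \cite{DW}.

Let $G=GL(2)$, $R=\mathrm{Hom}(\C^2,\C^2)$ with $G$ acting on the target, $E=0$ and $\theta=\det$. Then $X$ is a point and $\Sigma$ is the positive quadrant. For $P=\ell\det-\,\C^2$ we have
$$
Q_+-\kappa=\xi_1^2+\xi_2^2-(\ell-1)(\xi_1+\xi_2)^2,\qquad
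\kappa-Q_-=\xi_1^2+\xi_2^2+(\ell-1)(\xi_1+\xi_2)^2 .
$$
So (\ref{win}) holds only for $\ell=1$.

\begin{Proposition}
In this example all capped vertices are rational, for every $\ell\in\Z$.
\end{Proposition}
\begin{proof}
First let $\ell=1$. By (\ref{orders}), every bare vertex is entire for both absolute values. By Theorem \ref{main}(iv), the ratio $V^{(1)}(qs)/V^{(1)}(s)$ is rational. Factoring it over an algebraic closure of $F(q)$, we obtain
$$
V^{(1)}=g(s)\prod_i(c_is;q)_\infty^{\,a_i},
$$
where $g$ is rational, $a_i\in\Z$, and the nonzero constants $c_i$ are distinct modulo $q^\Z$. Here $(t;q)_\infty$ is the power series with constant term $1$ that satisfies $(t;q)_\infty=(1-t)(qt;q)_\infty$.

This series has infinitely many zeros for $|\cdot|_0$ and infinitely many poles for $|\cdot|_\infty$, and all its zeros and poles lie in $q^\Z$. Hence all $a_i$ vanish. By (iv) again, every bare vertex is rational. Being entire, it is a polynomial in $z$.

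Changing $\ell$ multiplies each coefficient of a bare vertex by a monomial. So for every $\ell$ the bare vertices are polynomials, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} M.~Aganagic and A.~Okounkov. Quasimap counts and Bethe eigenfunctions. arXiv:1704.08746.

\bibitem{ACT} D.~Anderson, L.~Chen and H.-H.~Tseng, with an appendix by H.~Iritani. On the finiteness of quantum $K$-theory of a homogeneous space. arXiv:1804.04579.

\bibitem{AD} J.~Ayers and H.~Dinkins. Wreath Macdonald polynomials, quiver varieties, and quasimap counts. arXiv:2410.07399.

\bibitem{AS} J.~Ayers and A.~Smirnov. Capped vertex functions for $\mathrm{Hilb}^n(\C^2)$. arXiv:2406.00498.

\bibitem{BS} R.~Bieri and R.~Strebel. Valuations and finitely presented metabelian groups. \emph{Proc. London Math. Soc.}, 41:439--464, 1980.

\bibitem{CK} I.~Ciocan-Fontanine and B.~Kim. Wall-crossing in genus zero quasimap theory and mirror maps. \emph{Algebr. Geom.}, 1:400--448, 2014.

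\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik. Stable quasimaps to GIT quotients. \emph{J. Geom. Phys.}, 75:17--47, 2014.

\bibitem{DH} L.~Di Vizio and C.~Hardouin. Intrinsic approach to Galois theory of $q$-difference equations. arXiv:1002.4839.

\bibitem{DS} H.~Dinkins and A.~Smirnov. Capped vertex with descendants for zero dimensional $A_\infty$ quiver varieties. arXiv:2005.12980.

\bibitem{DW} H.~Dong and Y.~Wen. Level correspondence of $K$-theoretic $I$-function in Grassmann duality. arXiv:2004.10661.

\bibitem{Dw} B.~Dwork. On the rationality of the zeta function of an algebraic variety. \emph{Amer. J. Math.}, 82:631--648, 1960.

\bibitem{GL} S.~Garoufalidis and T.~T.~Q.~L\^e. A survey of $q$-holonomic functions. arXiv:1601.07487.

\bibitem{HMSZ} I.~Huq-Kuruvilla, L.~Mihalcea, E.~Sharpe and H.~Zhang. Quantum $K$-theory levels in physics and math. arXiv:2507.00116.

\bibitem{JMNT} H.~Jockers, P.~Mayr, U.~Ninad and A.~Tabler. Wilson loop algebras and quantum $K$-theory for Grassmannians. arXiv:1911.13286.

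\bibitem{KPSZ} P.~Koroteev, P.~Pushkar, A.~Smirnov and A.~Zeitlin. Quantum $K$-theory of quiver varieties and many-body systems. arXiv:1705.10419.

\bibitem{Ok} A.~Okounkov. Lectures on $K$-theoretic computations in enumerative geometry. arXiv:1512.07363.

\bibitem{PP} R.~Pandharipande and A.~Pixton. Descendents on local curves: rationality. \emph{Compos. Math.}, 149:81--124, 2013.

\bibitem{RZ} Y.~Ruan and M.~Zhang. The level structure in quantum $K$-theory and mock theta functions. arXiv:1804.06552.

\bibitem{Sm} A.~Smirnov. Rationality of capped descendent vertex in $K$-theory. arXiv:1612.01048.

\bibitem{TY} H.-H.~Tseng and F.~You. $K$-theoretic quasimap invariants and their wall-crossing. arXiv:1602.06494.

\bibitem{Webb} R.~Webb. The abelian-nonabelian correspondence for $I$-functions. arXiv:1804.07786.

\bibitem{Wen} Y.~Wen. $K$-theoretic $I$-function of $V/\!/_\theta\mathbf G$ and application. arXiv:1906.00775.

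\bibitem{WZ} H.~Wilf and D.~Zeilberger. An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities. \emph{Invent. Math.}, 108:575--633, 1992.

\bibitem{Zhu} T.~Zhu. Rationality of the $K$-theoretical capped vertex function for Nakajima quiver varieties. arXiv:2411.17665.

\end{thebibliography}

\end{document}
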